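\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\textup{NP}}
\newcommand{\TPTP}[1]{\mathsf{TPTP}(#1)}
\newcommand{\PTP}[1]{\mathsf{PTP}(#1)}
\newcommand{\CTP}{\mathsf{3CTP}}
\newcommand{\SAT}{\mathsf{3SAT}}
\newcommand{\ONE}{\mathsf{1IN3}}

\begin{document}

\title{Tile-Packing Tomography: a Dichotomy for Arbitrary Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In tile-packing tomography one looks for disjoint translates of a fixed tile
with prescribed row and column projections. Chrobak, D\"urr, Gu\'{\i}\~nez,
Lozano and Thang proved that this is \NP-hard for every connected tile except
the bars. We classify all finite tiles, connected or not, and more generally
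all finite sets of forbidden displacements between positions. The problem is
polynomial if the forbidden displacements are $\pm d,\pm2d,\dots,\pm kd$ along
one axis. In every other case we give a parsimonious reduction from 3SAT in
which the sides of the grid are linear in the number of clauses; the earlier
proof leads to sides of degree four. Hence deciding feasibility is
\NP-complete, counting the packings is \#P-complete, and testing uniqueness is
coNP-complete. Moreover, the exponent of the $2^{O(N\log N)}$ dynamic program
for an $N\times N$ grid cannot be lowered by a power of $N$ without a
corresponding speed-up for 3SAT. The same results hold for 3-color tomography,
for which we give a new and short hardness proof.
\end{abstract}


\section{Introduction}

Discrete tomography asks how to recover a finite set of lattice points from
the number of its points on each line in a few given directions. For two
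directions and no further restriction, the answer goes back to
Ryser~\cite{Ryser}: a 0-1 matrix with given row and column sums can be found
in polynomial time. The task changes when the points exclude one another, as
the positions of molecules of a given shape do. This paper determines which
local exclusion rules keep it easy.

The $m\times n$ grid is the set of cells $[0,m)\times[0,n)$ in $\Z^2$, where
the first coordinate is the row. A \emph{tile} is a finite nonempty set
$T\subseteq\Z^2$, translated so that its first row and first column have index
$0$. It need not be connected. A \emph{$T$-packing} is a set $D$ of
\emph{positions} such that the copies $T+(i,j)$, for $(i,j)\in D$, are disjoint
and lie in the grid. Its \emph{projections} are the vectors $r\in\N^m$ and
$s\in\N^n$ with
\[
 r_i=|\{j:(i,j)\in D\}| \qquad\text{and}\qquad s_j=|\{i:(i,j)\in D\}| .
\]

\begin{description}
\item[Tile Packing Tomography Problem ($\TPTP{T}$):]
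Given $r\in\N^m$ and $s\in\N^n$, decide whether some $T$-packing has these
projections.
\end{description}

Two copies of $T$ overlap exactly when their positions differ by a vector of
$C_T=(T-T)\setminus\{0\}$. This suggests a more general problem. A
\emph{conflict set} is a finite set $C\subseteq\Z^2\setminus\{0\}$ with $C=-C$.
Two cells \emph{conflict} if their difference is in $C$, and a
\emph{$C$-packing} is a set of pairwise non-conflicting cells of the grid.

\begin{description}
\item[Packing Tomography Problem ($\PTP{C}$):]
Given $r\in\N^m$ and $s\in\N^n$, decide whether some $C$-packing has these
projections.
\end{description}

If the bounding box of $T$ is $h\times w$, then the $T$-packings of the
$(m+h-1)\times(n+w-1)$ grid are the $C_T$-packings of the $m\times n$ grid. So
$\TPTP{T}$ and $\PTP{C_T}$ differ only by trailing zeros in the projections.

Tomography of tilings was studied by Chrobak, Couperus, D\"urr and
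Woeginger~\cite{CCDW}, who proved hardness for particular tiles. For a
\emph{bar}, that is, a rectangle of height or width $1$, the problem is
polynomial~\cite{DGRR,Pic}. D\"urr, Gu\'{\i}\~nez and Matamala~\cite{DGM}
proved that 3-color tomography is \NP-hard and deduced the same for all other
rectangles. Chrobak, D\"urr, Gu\'{\i}\~nez, Lozano and Thang~\cite{CDGLT} then
reduced 3-color tomography to $\TPTP{T}$ for every connected tile $T$ that is
not a bar. Some particular adjacency constraints are treated in~\cite{BCFJP},
and constraints on fixed windows in~\cite{AG}.

The theorem of~\cite{CDGLT} leaves three matters open. First, it does not
cover disconnected tiles. Its proof needs connectivity only to find a conflict
vector with two nonzero coordinates, so \NP-hardness is implicit there for any
tile that meets several rows and several columns. It gives nothing for a tile
inside one row. Second, it does not address counting or uniqueness. Third, it
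says little about running time. The reduction from Vertex Cover in the arXiv
version of~\cite{DGM}, applied to the usual graph of a formula with $L$
clauses, produces a grid with sides of order $L^4$.

We address all three. Call $C$ \emph{bar-like} if, for some $d\ge1$ and
$k\ge0$, it is the set $\{0\}\times\{\pm d,\pm2d,\dots,\pm kd\}$ or the
transpose of this set.

\begin{theorem}\label{thm:main}
Let $C$ be a conflict set. If $C$ is bar-like, then $\PTP{C}$ is solvable in
polynomial time. Otherwise, a polynomial-time algorithm maps each 3-CNF formula
with $L$ clauses to an instance of $\PTP{C}$ with $m+n=O(L)$ whose solutions
are in bijection with the satisfying assignments. For every tile $T$, the same
statements hold for $\TPTP{T}$, with $C=C_T$.
\end{theorem}

For a connected tile, $C_T$ is bar-like exactly when $T$ is a bar. For tiles
inside one row the boundary is less obvious: the tiles with column sets
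$\{0,2\}$, $\{0,1,3\}$ and $\{0,1,4,6\}$ are easy, whereas $\{0,1,4\}$ is hard.

\begin{corollary}\label{cor:main}
Suppose that $C$ is not bar-like, and write $N=m+n$.
\begin{description}
\item{(a)} $\PTP{C}$ is \NP-complete, and counting its solutions is
\#P-complete.
\item{(b)} It is coNP-complete to decide whether a given $C$-packing is the
only one with its projections.
\item{(c)} $\PTP{C}$ can be solved in time $2^{O(N\log N)}$. If it can be
solved in time $2^{O(N^\gamma)}$ for some $\gamma>0$, then 3SAT with $L$
clauses can be solved in time $2^{O(L^\gamma)}$.
\end{description}
The same holds for 3-color tomography.
\end{corollary}

We state (c) as an unconditional implication because the Exponential Time
Hypothesis has recently been refuted; see~\cite{SH}. If one assumes only that
no $\gamma<1$ is attainable for 3SAT, then (c) shows that the infimum of the
attainable $\gamma$ is exactly $1$ for every hard tile. Under the same
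assumption, the earlier reductions place it between $1/4$ and $1$.

The proof has two new components. One is a reduction of linear size to 3-color
tomography. It simulates tomography in three directions, a problem known to be
hard~\cite{GGP99}, and it forces most entries by a linear weight function, in
the way Deza, Levin, Meesum and Onn~\cite{DLMO} do for hypergraph degree
sequences. The other is a reduction for conflicts within a row. It represents
numbers by the sizes of forced sets of columns, a device familiar from coloring
with bounded class sizes~\cite{BJ}, and it adds a gadget that couples distant
rows. To pass from three colors to packings we use the block method
of~\cite{CCDW,DGM,CDGLT}, and three of our five blocks are taken
from~\cite{CDGLT}.

Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:colors} treats
3-color tomography. Section~\ref{sec:scheme} states two requirements on a block
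that suffice for hardness. Section~\ref{sec:blocks} meets them whenever $C$ is
not contained in an axis. Section~\ref{sec:axis} deals with all other conflict
sets, and Section~\ref{sec:cor} derives the corollary.


\section{Main Tools}\label{sec:tools}

\paragraph{Reductions.}
The \emph{size} of a formula is its number of clauses, that of a system of
equations is its number of equations, and that of a tomography instance is
$m+n$. We write $A\preceq B$ if there is a polynomial-time map from instances
of $A$ to instances of $B$ that increases the size by at most a constant factor
and comes with a polynomial-time computable bijection from the solutions of an
instance to those of its image. This relation is transitive. The hard part of
Theorem~\ref{thm:main} will follow from $\SAT\preceq\PTP{C}$.

\paragraph{Affine independence.}
Three vectors $w^0,w^1,w^2$ are \emph{affinely independent} if $w^1-w^0$ and
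$w^2-w^0$ are linearly independent. In that case the vector $\sum_c n_cw^c$ and
the number $\sum_c n_c$ together determine the coefficients $n_0,n_1,n_2$.

\paragraph{Weights.}
If each cell $(i,j)$ has weight $u_i+v_j$, then every packing with projections
$r,s$ has weight $u\cdot r+v\cdot s$. Suppose that the grid is divided into
parts and that this number equals the sum of the largest weights attainable in
the individual parts. Then every solution has maximum weight in every part.
The lemma of Ryser's type used in~\cite{CDGLT} is the special case with
$u_i\in\{0,1\}$ and $v_j\in\{0,-1\}$. Each of our hardness proofs uses a form
of this observation.

\paragraph{One-in-three equations.}
An instance of $\ONE$ is a list $E_1,\dots,E_g$ of equations of the form
$z+z'+z''=1$, each in three distinct 0-1 variables, in which every variable
occurs at least twice. The hardness of this problem is due to
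Schaefer~\cite{Schaefer}. We include the standard argument in the form we need.

\begin{lemma}\label{lem:one}
$\SAT\preceq\ONE$.
\end{lemma}

\begin{proof}
We may assume that every variable occurs in the formula and that every clause
has three literals, possibly repeated. The equations $f+f'+t=1$, $f+f''+t=1$,
$f'+f''+t=1$ have the single solution $f=f'=f''=0$, $t=1$. For each variable
$z$ of the formula, add a variable $\bar z$ and the equation $z+\bar z+f=1$.
For each clause $\ell_1\vee\ell_2\vee\ell_3$, add five new variables and the
equations
\[
 \ell_1+w+p=1,\qquad \ell_2+w+q=1,\qquad p+q+e=1,\qquad w+\bar\ell_3+e'=1 .
\]
For any values of $\ell_1,\ell_2$, the first three equations have exactly one
solution, and it has $w=1$ if and only if $\ell_1=\ell_2=0$. The fourth then
has one solution if the clause is true, and none otherwise. Finally, list every
equation twice.
\end{proof}


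\section{A Linear Reduction to 3-Color Tomography}\label{sec:colors}

We take the colors to be the elements of $\Z_3$.

\begin{description}
\item[3-Color Tomography Problem ($\CTP$):]
Given $r^c\in\N^m$ and $s^c\in\N^n$ for $c\in\Z_3$, decide whether there is an
$m\times n$ matrix over $\Z_3$ in which each color $c$ occurs $r^c_x$ times in
row $x$ and $s^c_y$ times in column $y$, for all $x,y$. Instances are required
to satisfy
\begin{equation}\label{eq:cons}
 \sum_c r^c_x=n,\qquad \sum_c s^c_y=m,\qquad \sum_x r^c_x=\sum_y s^c_y .
\end{equation}
\end{description}

\begin{theorem}\label{thm:colors}
$\ONE\preceq\CTP$. A list of $g$ equations is mapped to an instance with $12g$
rows and $16g$ columns.
\end{theorem}

The proof goes through an intermediate problem. A \emph{point system} has a
finite set $P$ of points $p=(p_0,p_1,p_2)\in\Z^3$ with $p_0+p_1+p_2=0$. Its
\emph{lines} are the pairs $(c,\xi)$ with $c\in\Z_3$ and
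$\xi\in\{p_c:p\in P\}$. The point $p$ lies on $(c,\xi)$ if $p_c=\xi$, and we
call $c$ the \emph{direction} of the line. Every line carries a \emph{target}
$t(c,\xi)\in\N$. A \emph{solution} is a set $X\subseteq P$ with exactly
$t(c,\xi)$ points on each line $(c,\xi)$. The system is \emph{balanced} if it
has a fractional solution, that is, a function $\omega:P\to[0,1]$ whose sum
over each line is the target of that line.

\begin{lemma}\label{lem:points}
From a $\ONE$ instance with $g$ equations one can compute in polynomial time a
balanced point system with $12g$ points and $16g$ lines whose solutions are in
bijection with those of the instance.
\end{lemma}

\begin{proof}
Let $H=2^{g+2}$ and identify the variables with $1,2,\dots$. Consider a
variable $z$ that occurs in the equations with indices $h_1<\dots<h_d$. For
$1\le k\le d$ put
\[
 a_k=2h_kH,\qquad \delta_k=2^{h_k},\qquad
 a_{d+k}=(2h_k+1)H,\qquad \delta_{d+k}=-2^{h_k},
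\]
and for $0\le k\le 2d$ put $y_k=z(2g+2)H+\delta_1+\dots+\delta_k$. Note that
$y_{2d}=y_0$. The variable contributes the $4d$ points
\[
 p^k=(a_k,\;y_{k-1},\;-a_k-y_{k-1}),\qquad
 q^k=(a_k-\delta_k,\;y_k,\;-a_k-y_{k-1})\qquad(1\le k\le 2d).
\]
All coordinates have $O(g)$ bits. We now list the lines.

\emph{Direction 1.} For $0\le k<2d$, the number $y_k-y_0$ is the sum of $2^h$
over a prefix of $h_1,\dots,h_d$ or over a nonempty proper suffix. These $2d$
sums are distinct and lie in $[0,H)$. So the line $(1,y_k)$ contains only $q^k$
and $p^{k+1}$, where superscripts are read modulo $2d$. We give it target $1$.

\emph{Direction 2.} The numbers $a_k$ are distinct multiples of $H$, none
exceeding $(2g+1)H$. Hence $a_k+y_{k-1}$ determines both $z$ and $k$. So the
line $(2,-a_k-y_{k-1})$ contains only $p^k$ and $q^k$. We give it target $1$.

\emph{Direction 0.} Equation $E_h$ gives rise to the four values
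\[
 2hH,\qquad (2h+1)H,\qquad 2hH-2^h,\qquad (2h+1)H+2^h .
\]
All $4g$ values are distinct, since $2^h\le H/4$. Each of the first two lines
contains one $p$-point from each variable of $E_h$ and nothing else, and gets
target $1$. Each of the last two contains one $q$-point from each variable of
$E_h$ and nothing else, and gets target $2$.

The numbers $d$ add up to $3g$, so there are $12g$ points and $6g+6g+4g$ lines.
The lines of directions $1$ and $2$ join the points of a variable into a cycle
$p^1,q^1,p^2,\dots,q^{2d}$. Their targets are met exactly when, for each $z$,
the set $X$ consists on this cycle of all the $p$-points (we say $z=1$) or of
all the $q$-points ($z=0$). The four lines of $E_h$ then meet their targets
exactly when $E_h$ holds. Finally, giving $1/3$ to each $p$-point and $2/3$ to
each $q$-point defines a fractional solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
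Take the system of Lemma~\ref{lem:points}, with its fractional solution
$\omega$. The rows of our instance are the points, and the columns are the
lines. For $X\subseteq P$ define a matrix $M^X$ by
\[
 M^X_{p,(c,\xi)}=
 \begin{cases}
  c+1&\text{if $p_c>\xi$, or if $p_c=\xi$ and $p\in X$,}\\
  c&\text{otherwise.}
 \end{cases}
\]
Call a cell \emph{free} if $p_c=\xi$. Each row has three free cells, one for
each direction. Their colors are $0,1,2$ if $p\notin X$, and $1,2,0$ if
$p\in X$. Thus all matrices $M^X$ have the same row projections, and these are
the ones we prescribe.

Let $Y^0_{c,\xi}=\{p:p_c>\xi\}$. For column $(c,\xi)$ we prescribe
$|Y^0_{c,\xi}|+t(c,\xi)$ cells of color $c+1$, no cell of color $c+2$, and
color $c$ in all other cells. These numbers are nonnegative, because $\omega$
exists. Compared with $M^\emptyset$, they turn
$\sum_\xi t(c,\xi)=\sum_p\omega(p)$ cells from color $c$ to color $c+1$, for
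each $c$. The total of each color is therefore unchanged, and (\ref{eq:cons})
holds. The map $X\mapsto M^X$ is injective, and $M^X$ solves the instance if
and only if $X$ solves the point system.

It remains to show that every solution $M$ has the form $M^X$. Since
$p_0+p_1+p_2=0$, each point $p$ has a function $\varphi_p:\Z_3\to\Z$ with
$\varphi_p(c+1)-\varphi_p(c)=p_c$ for all $c$. Give each cell of row $p$ the
weight $\varphi_p$ of its color. The total weight depends only on the row
projections, so it is the same for $M$ and $M^\emptyset$. Let $Y_{c,\xi}$ be
the set of rows in which column $(c,\xi)$ of $M$ has color $c+1$. The other
cells of that column have color $c$. Therefore
\begin{align*}
 0&=\sum_{(c,\xi)}\Big(\sum_{p\in Y_{c,\xi}}p_c-\sum_{p\in Y^0_{c,\xi}}p_c\Big)\\
  &=\sum_{(c,\xi)}\Big(\sum_{p\in Y_{c,\xi}}(p_c-\xi)
      -\sum_{p\in Y^0_{c,\xi}}(p_c-\xi)\Big)+\sum_{(c,\xi)}\xi\,t(c,\xi).
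\end{align*}
The last sum equals $\sum_p\omega(p)(p_0+p_1+p_2)=0$. Each parenthesized
difference in the second line is at most $0$, because $Y^0_{c,\xi}$ collects
exactly the positive terms $p_c-\xi$. So each of them vanishes, which means
that
\[
 \{p:p_c>\xi\}\subseteq Y_{c,\xi}\subseteq\{p:p_c\ge\xi\}.
\]
Hence $M$ agrees with $M^\emptyset$ outside the free cells. By the row
projections, the three free cells of a row have three different colors, and the
one of direction $c$ has color $c$ or $c+1$. If it has color $c+1$, then the
cell of direction $c+1$ must have color $c+2$, and so on around $\Z_3$. The
colors are thus $0,1,2$ or $1,2,0$, and $M=M^X$ for some $X$.
\end{proof}


\section{General Proof Structure}\label{sec:scheme}

Fix a conflict set $C$. A \emph{block} is a set $I\times J$, with
$I,J\subseteq\N$ finite, together with weights $u_i$ for $i\in I$ and $v_j$ for
$j\in J$. Cell $(i,j)$ has weight $u_i+v_j$. We look for a block and three
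$C$-packings $D^0,D^1,D^2$ of it, with projections $\bar r^c\in\N^I$ and
$\bar s^c\in\N^J$, that satisfy the following.

\begin{description}
\item{\emph{Requirement 1:}} Both triples $\bar r^0,\bar r^1,\bar r^2$ and
$\bar s^0,\bar s^1,\bar s^2$ are affinely independent.
\item{\emph{Requirement 2:}} The $C$-packings of the block that have maximum
weight are precisely $D^0,D^1,D^2$.
\end{description}

The first requirement is the one used in~\cite{CDGLT}. The second replaces the
counting arguments of that paper by a check inside a single block. It also
excludes further packings with the same projections, which matters for
counting.

\begin{lemma}\label{lem:blocks}
If some block satisfies Requirements 1 and 2, then $\CTP\preceq\PTP{C}$.
\end{lemma}

\begin{proof}
Let $\rho$ bound the absolute values of the coordinates in $C$, and put
$\kappa=1+\rho+\max(I\cup J)$. Given an $m\times n$ instance of $\CTP$, take
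the $\kappa m\times\kappa n$ grid. Call $(I\times J)+(\kappa x,\kappa y)$
\emph{block $(x,y)$}. Cells in different blocks do not conflict. For $i\in I$
and $j\in J$ set
\[
 r_{\kappa x+i}=\sum_c r^c_x\,\bar r^c_i,\qquad
 s_{\kappa y+j}=\sum_c s^c_y\,\bar s^c_j,
\]
and let all other projections be $0$. From a solution $M$ of the $\CTP$
instance we obtain a packing with these projections by placing $D^{M_{xy}}$ in
block $(x,y)$. Different matrices give different packings.

Conversely, let $D$ have projections $r,s$. Then $D$ lies in the union of the
blocks. Repeat the weights in every block. Let $w^*$ be the common weight of
$D^0,D^1,D^2$, and let $N_c=\sum_x r^c_x=\sum_y s^c_y$. The weight of $D$ is
\[
 \sum_{x}\sum_{i\in I}u_i\,r_{\kappa x+i}+\sum_{y}\sum_{j\in J}v_j\,s_{\kappa y+j}
 =\sum_c N_c\,(u\cdot\bar r^c+v\cdot\bar s^c)=mn\,w^* .
\]
No block has weight above $w^*$, so each has weight exactly $w^*$. By
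Requirement~2, block $(x,y)$ holds $D^{M_{xy}}$ for some color $M_{xy}$. If
color $c$ occurs $n_c$ times in row $x$ of $M$, then
$\sum_c n_c\bar r^c=\sum_c r^c_x\bar r^c$ and $\sum_c n_c=n=\sum_c r^c_x$.
Requirement~1 gives $n_c=r^c_x$. The same argument applies to the columns, so
$M$ is a solution.
\end{proof}


\section{Construction of Block Packings}\label{sec:blocks}

In this section $C$ is contained in neither coordinate axis, and we prove that
$\CTP\preceq\PTP{C}$.

We first simplify $C$. For positive integers $p,q$ let
$C_{p,q}=\{(i,j):(pi,qj)\in C\}$. Sending cell $(i,j)$ to $(pi,qj)$, with
projection $0$ on the unused rows and columns, shows that
$\PTP{C_{p,q}}\preceq\PTP{C}$. The pairs $(p,q)$ for which $C_{p,q}$ is
contained in neither axis form a finite set that includes $(1,1)$. Choose one
with $p+q$ largest, and replace $C$ by $C_{p,q}$. The new set has two
properties.
\begin{description}
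\item{(p1)} If $(i,j)\in C$ and $i,j\ne0$, then $|i|=|j|=1$.
\item{(p2)} If $(i,0),(0,j)\in C$, then $|i|=|j|=1$.
\end{description}
Indeed, in either situation $C_{|i|,|j|}$ is contained in neither axis, so the
maximality of $p+q$ forces $|i|=|j|=1$.

We may also reflect $C$ or transpose it, since this only reverses the order of
the columns or exchanges rows and columns. Suppose that $(1,0)$ and $(0,1)$ are
not both in $C$. Then $C$ has a vector with two nonzero coordinates: otherwise
it would meet both axes, and (p2) would put both unit vectors in $C$. By (p1)
and a reflection we may assume $(1,1)\in C$, and by a transposition
$(1,0)\notin C$. This leads to the first two cases below. Suppose instead that
$(1,0),(0,1)\in C$. By (p1) and (p2), $C$ consists of the four unit vectors and
zero, one or two pairs of diagonal vectors. This leads to the last three cases.

In each case we display the matrix of weights $u_i+v_j$. The packings in the
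first, second and fifth cases are, up to reflection and scaling, those
of~\cite[Sections 4.1--4.3]{CDGLT}.

\subsection{Case $(1,1)\in C$ and $(1,0),(0,1)\notin C$}

Let $I=J=\{0,1\}$, $u=(1,0)$ and $v=(-1,0)$:
\[
 \begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 D^0=\{(0,1)\},\quad D^1=\{(0,1),(0,0)\},\quad D^2=\{(0,1),(1,1)\}.
\]
A packing of maximum weight contains $(0,1)$ and avoids $(1,0)$. The two cells
of weight $0$ conflict with each other but not with $(0,1)$. This gives
Requirement~2. The row projections are $(1,0),(2,0),(1,1)$ and the column
projections are $(0,1),(1,1),(0,2)$, which gives Requirement~1.

\subsection{Case $(1,1),(0,1)\in C$ and $(1,0)\notin C$}

Let $b\ge2$ be the least positive integer with $(0,b)\notin C$. Let
$I=\{0,1,2\}$, $J=\{0,1,b\}$, $u=(5,1,0)$ and $v=(-1,0,-2)$:
\[
 \begin{pmatrix}4&5&3\\0&1&-1\\-1&0&-2\end{pmatrix},\qquad
 D^0=\{(0,0),(0,b)\},\quad D^1=D^0\cup\{(1,0)\},\quad D^2=D^0\cup\{(2,1)\}.
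\]
These are packings, by (p1) and because $(1,0),(0,b)\notin C$. Each has weight
$7$. Cell $(0,1)$ conflicts with both $(0,0)$ and $(0,b)$. So a packing that
does not contain $D^0$ has at most one cell in row $0$, and weight at most
$5+1$. A packing that contains $D^0$ avoids $(0,1)$ and $(1,1)$. The only other
cells of nonnegative weight are $(1,0)$ and $(2,1)$, and they conflict. This
gives Requirement~2. The row projections are $(2,0,0),(2,1,0),(2,0,1)$ and the
column projections are $(1,0,1),(2,0,1),(1,1,1)$, which gives Requirement~1.

\subsection{Case $C=\{\pm(1,0),\pm(0,1)\}$}

Let $I=\{0,1\}$, $J=\{0,1,2\}$, $u=(2,0)$ and $v=(-1,0,-1)$:
\[
 \begin{pmatrix}1&2&1\\-1&0&-1\end{pmatrix},\qquad
 D^0=\{(0,1)\},\quad D^1=\{(0,0),(0,2)\},\quad D^2=D^1\cup\{(1,1)\}.
\]
Row $0$ contributes at most $2$, and only $D^0$ and $D^1$ attain this. Row $1$
contributes at most $0$, and only $\emptyset$ and $\{(1,1)\}$ attain this. Cell
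$(1,1)$ can be added to $D^1$ but not to $D^0$. This gives Requirement~2. The
row projections are $(1,0),(2,0),(2,1)$ and the column projections are
$(0,1,0),(1,0,1),(1,1,1)$, which gives Requirement~1.

\subsection{Case $C=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$}

Let $I=\{0,1\}$, $J=\{0,1,2\}$, $u=(1,0)$ and $v=(1,0,-1)$:
\[
 \begin{pmatrix}2&1&0\\1&0&-1\end{pmatrix},\qquad
 D^0=\{(0,0)\},\quad D^1=\{(0,0),(0,2)\},\quad D^2=\{(0,1),(1,0)\}.
\]
Cell $(0,0)$ conflicts with the other two cells of positive weight. So the
maximum weight is $2$, and the positive cells of an optimal packing form $D^0$
or $D^2$. Of the cells of weight $0$, cell $(1,1)$ can be added to neither set,
and $(0,2)$ only to $D^0$. This gives Requirement~2. The row projections are
$(1,0),(2,0),(1,1)$ and the column projections are $(1,0,0),(1,0,1),(1,1,0)$,
which gives Requirement~1.

\subsection{Case $C=\{\pm(1,0),\pm(0,1),\pm(1,1),\pm(1,-1)\}$}

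Let $I=J=\{0,1,2\}$ and $u=v=(1,4,2)$:
\[
 \begin{pmatrix}2&5&3\\5&8&6\\3&6&4\end{pmatrix},\qquad
 \begin{aligned}
 D^0&=\{(0,0),(0,2),(2,0),(2,2)\},\\
 D^1&=\{(0,1),(2,0),(2,2)\},\\
 D^2&=\{(1,0),(0,2),(2,2)\}.
 \end{aligned}
\]
All weights are positive, so an optimal packing is maximal under inclusion. The
maximal packings are the center (weight $8$), the four corners ($12$), the
midpoints of two opposite sides ($11$ in both cases), and the midpoint of a
side with the two far corners. The last kind has weight $12$ for the midpoints
$(0,1)$ and $(1,0)$, and weight $11$ for the other two. This gives
Requirement~2. The row projections are $(2,0,2),(1,0,2),(1,1,1)$, and the
column projections are the same three vectors with the last two exchanged. This
gives Requirement~1.

\medskip

By Lemma~\ref{lem:one}, Theorem~\ref{thm:colors} and Lemma~\ref{lem:blocks}, we
conclude that $\SAT\preceq\PTP{C}$ whenever $C$ is contained in neither axis.


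\section{Conflicts Along One Axis}\label{sec:axis}

After a transposition, every remaining conflict set has the form
$\{(0,\pm e):e\in S\}$ for a finite set $S$ of positive integers. We say that
two columns \emph{conflict} if their distance is in $S$. A packing is then a
choice, for each row, of a set of pairwise non-conflicting columns.

\subsection{Case $S=\{d,2d,\dots,kd\}$}

Group the columns by their residue modulo $d$, keeping the order within each
group, and insert $k$ columns of projection $0$ between consecutive groups. Two
of the original columns conflict exactly when their new distance is at most
$k$. We have thus obtained an equivalent instance for the horizontal bar of
length $k+1$. For a bar, a packing with given projections can be found in
polynomial time, or shown not to exist~\cite{DGRR,Pic}. This proves the first
part of Theorem~\ref{thm:main}.

\subsection{The Remaining Case}

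Assume that $S$ is not of the above form. Then there are $a<b$ in $S$ with
$b-a\notin S$. Otherwise, with $d=\min S$, repeated subtraction of $d$ from any
element would stay in $S$ until it reached $d$, and $S$ would be
$\{d,2d,\dots,\max S\}$. Let $\mu=\max S$.

We prove that $\ONE\preceq\PTP{C}$. Given equations $E_1,\dots,E_g$, we use
$m=2g$ rows. They are divided from top to bottom into \emph{pairs}
$1,\dots,g$, each with an \emph{upper} and a \emph{lower} row. Pair $h$ will
check $E_h$. Gadgets called links will make the occurrences of each variable
agree.

\paragraph{Pieces.}
A \emph{piece} is a finite set of columns, taken up to translation. For pieces
$P$ and $Q$, let $P*Q$ be their union after $Q$ has been moved so that
$\min Q=\max P+\mu$. The only conflict between the two parts is then between
the last column of $P$ and the first column of $Q$. Let $O=\{0\}$ and
$W=\{0,a,b\}$. In $W$, column $0$ conflicts with $a$ and with $b$, and these two
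do not conflict. For $k\ge1$ define
\[
 U_k=\underbrace{W*\dots*W}_{k},\qquad V_k=O*U_k*O,\qquad Z=W*O .
\]
The conflict graph of each of these pieces is a tree. We name the two classes
of its bipartition as follows.
\begin{itemize}
\item In $U_k$, the $k$ copies of column $0$ form the \emph{light} class, and
the other $2k$ columns form the \emph{heavy} class. The first column is light
and the last is heavy.
\item In $V_k$, these classes are extended by the two new columns. There are
$k+1$ light and $2k+1$ heavy columns. The first column is heavy and the last is
light.
\item In $Z$, the first and last columns form the \emph{outer} class, and the
other two form the \emph{inner} class.
\end{itemize}
To give a class \emph{load} $t$ means to prescribe projection $t$ for its
columns and $m-t$ for the columns of the other class of the piece. Two
conflicting columns of the piece then occupy disjoint, and hence complementary,
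sets of rows. As the tree is connected, each row uses one class entirely and
the other not at all. Exactly $t$ rows use the class with load $t$.

\paragraph{Links.}
A \emph{link} joins two pairs $h<h'$, its \emph{ends}, and has two positive
integer parameters $\alpha$ and $\beta$. It is the piece
\[
 \underbrace{U_{\alpha+\beta}*V_\beta}_{\text{left half}}\;*\;Z\;*\;
 \underbrace{U_{86}*V_{172}}_{\text{right half}} .
\]
The heavy classes of $U_{\alpha+\beta}$ and $V_{172}$ get load $2h-1$. The
heavy classes of $V_\beta$ and $U_{86}$ get load $2(h'-h)$. The outer class of
$Z$ gets load $2(h'-h)-1$. Columns that lie between the columns of the link get
projection $0$.

Within each half, the junction forbids a row to use both heavy classes. So in a
given row each half is in one of three states. It is \emph{high} if its piece
away from $Z$ is heavy, \emph{middle} if its piece next to $Z$ is heavy, and
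\emph{low} if both are light. The \emph{surplus} of a half is the number of
columns it uses beyond the number used in the low state. The loads give the
following table.
\[
\begin{array}{l|ccc}
 &\text{high}&\text{middle}&\text{low}\\\hline
 \text{number of rows}&2h-1&2(h'-h)&2(g-h')+1\\
 \text{surplus of the left half}&\alpha+\beta&\beta&0\\
 \text{surplus of the right half}&172&86&0
\end{array}
\]
The two junctions at $Z$ join its outer columns to light columns of $V_\beta$
and $U_{86}$. So a row may use the outer class of $Z$ exactly when both halves
are middle. There are no other conflicts. Both classes of $Z$ have two columns,
so the number of columns that a row uses in the link is a constant of the link
plus the two surpluses.

Call a half \emph{sorted} if, for every $e$, its $2e$ largest surpluses occur
in the first $e$ pairs. This means that it is high in all pairs before $h$,
middle in all pairs strictly between $h$ and $h'$, and low in all pairs after
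$h'$. In pair $h$ it is high in one row and middle in the other. In pair $h'$
it is middle in one row and low in the other. These two choices of a row are
all the freedom a sorted half has.

The \emph{base} of a sorted half in a pair is the smaller of its two surpluses
there, which does not depend on the two choices. Beyond the base, a sorted left
half adds $\alpha$ to one row of pair $h$ and $\beta$ to one row of pair $h'$.
We call these two amounts \emph{items}. A sorted right half adds $86$ to one
row at each end. We call these amounts \emph{anchors}. An end is \emph{closed}
if its item and its anchor are in the same row.

\begin{lemma}\label{lem:link}
Fix the states of both halves of a link in all rows, and suppose that both
halves are sorted. If no end is closed, then $Z$ cannot be filled in. If
exactly one end is closed, then $Z$ can be filled in exactly one way.
\end{lemma}

\begin{proof}
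In pair $h$, a half is middle in the row that does not get its item or anchor.
In pair $h'$, it is middle in the row that does. Either way, an end contains a
row where both halves are middle if and only if it is closed. So the number of
rows where both halves are middle is $2(h'-h-1)$ plus the number of closed
ends. We must choose $2(h'-h-1)+1$ of these rows for the outer class of $Z$.
\end{proof}

\paragraph{The instance.}
Number the variables in each equation $1,2,3$, and call this number the
\emph{rank} of the variable there. If a variable occurs in the equations
$h_1<\dots<h_d$, where $d\ge2$, create $d$ directed links for it:
\[
 h_1\to h_2,\quad \dots,\quad h_{d-1}\to h_d,\quad h_d\to h_1 .
\]
The parameters $\alpha,\beta$ of a link are its two items, and we choose them
as follows. At an end where the variable has rank $i$, the item is $4^i+1$ if
that end is the tail, and $4^i$ if it is the head. Place the $3g$ links side by
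side, with $\mu$ columns of projection $0$ between consecutive links. Each link
has bounded width, so $n=O(g)$.

Every pair is an end of six links, namely one tail and one head for each rank.
When all halves are sorted, the pair thus receives the items
$5,17,65,4,16,64$ and six anchors, for a total of $171+516=687$. Let $B_e$ be
the sum of the constants of all links and the bases of all halves in pair $e$.
We prescribe
\[
 B_e+602\ \text{ for the upper row of pair $e$},\qquad
 B_e+85\ \text{ for its lower row}.
\]

\begin{lemma}\label{lem:axis}
The packings with these projections are in bijection with the solutions of
$E_1,\dots,E_g$.
\end{lemma}

\begin{proof}
Consider a packing with the prescribed projections. Since $602+85=687$, the
number of its cells in the first $e$ pairs equals the number obtained when all
halves are sorted. The multiset of surpluses of each half is fixed by the
loads, and no half can contribute more to the first $e$ pairs than its $2e$
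largest surpluses. So every half contributes exactly these. This holds for all
$e$, and hence every half is sorted.

The items and anchors in the lower row of a pair therefore add up to
$85=1+4+16+64$. As $86>85$, all anchors are in the upper row. Let $n_0\le3$ be
the number of tail items in the lower row, and let $n_i\le2$ be the number of
items of rank $i$ there. Then $n_0+4n_1+16n_2+64n_3=85$, so
$n_0=n_1=n_2=n_3=1$. Give an occurrence of a variable the value $1$ if its tail
item is in the lower row, and the value $0$ if its head item is. Each
occurrence gets exactly one value, and in each equation exactly one occurrence
gets the value $1$.

An end is closed when its item is in the upper row. So the tail of a link is
closed if and only if the occurrence there has value $0$, and the head is
closed if and only if the occurrence there has value $1$. By
Lemma~\ref{lem:link}, every link has a closed end. Thus the value cannot drop
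from $1$ to $0$ along a link. The links of a variable form a directed cycle, so
all its occurrences have the same value. We have obtained a solution of the
equations.

Conversely, fix a solution of the equations. A packing that gives rise to it
must have sorted halves, all anchors in upper rows, and the items placed
according to the values. This determines every half in every row, and the
resulting row projections are the prescribed ones. The two occurrences joined
by a link have the same value, so exactly one of its ends is closed. By
Lemma~\ref{lem:link}, each piece $Z$ can be filled in exactly one way. So
exactly one packing gives rise to the solution.
\end{proof}

Lemmas~\ref{lem:one} and~\ref{lem:axis} give $\SAT\preceq\PTP{C}$ in this last
case, and Theorem~\ref{thm:main} is proved.


\section{Counting, Uniqueness and Running Time}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
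The problems in (a) and (b) clearly belong to \NP, \#P and coNP. Part (a)
follows from $\SAT\preceq\PTP{C}$, since counting the satisfying assignments of
a 3-CNF formula is \#P-complete~\cite{Valiant}.

For (b), take a 3-CNF formula $\phi$ and a new variable $z_0$. Add $z_0$ to
every clause, and add the clause $\bar z_0\vee z$ for every variable $z$ of
$\phi$. Shorten each clause with four literals by introducing a variable that
is constrained, by three clauses, to equal the disjunction of two of them. The
new formula has one known satisfying assignment, which has $z_0=1$. Its other
satisfying assignments correspond to those of $\phi$. Apply the reduction, and
compute the packing that corresponds to the known assignment. It is the only
packing with its projections if and only if $\phi$ is unsatisfiable.

For the upper bound in (c), let $\rho$ bound the absolute values of the
coordinates in $C$, and fill the columns from left to right. It suffices to
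remember the number of cells chosen so far in each row and the contents of the
last $\rho$ columns. This gives at most $(n+1)^m2^{\rho m}$ states for each
column and at most $2^m$ transitions from each state, so the time is
$2^{O(N\log N)}$. The second statement of (c) holds because the reduction runs
in polynomial time and has $N=O(L)$.

For $\CTP$, use Lemma~\ref{lem:one} and Theorem~\ref{thm:colors} in place of
Theorem~\ref{thm:main}. The dynamic program then stores the number of cells of
each color in each row.
\end{proof}

For bar-like conflict sets, Theorem~\ref{thm:main} concerns only feasibility.
Counting in that case includes counting 0-1 matrices with given row and column
sums, about which we make no claim.


\small
\begin{thebibliography}{99}

\bibitem{AG}
A.~Alpers and P.~Gritzmann.
Reconstructing binary matrices under window constraints from their row and
column sums. arXiv:1702.06121, 2017.

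\bibitem{BJ}
H.~L.~Bodlaender and K.~Jansen.
Restrictions of graph partition problems. Part I.
\emph{Theoret. Comput. Sci.}, 148:93--109, 1995.

\bibitem{BCFJP}
S.~Brunetti, M.-C.~Costa, A.~Frosini, F.~Jarray and C.~Picouleau.
Reconstruction of binary matrices under adjacency constraints.
In G.~T.~Herman and A.~Kuba, editors, \emph{Advances in Discrete Tomography and
Its Applications}. Birkh\"auser, 2007.

\bibitem{CCDW}
M.~Chrobak, P.~Couperus, C.~D\"urr and G.~Woeginger.
On tiling under tomographic constraints.
\emph{Theoret. Comput. Sci.}, 290:2125--2136, 2003.

\bibitem{CDGLT}
M.~Chrobak, C.~D\"urr, F.~Gu\'{\i}\~nez, A.~Lozano and N.~K.~Thang.
Tile-packing tomography is NP-hard.
\emph{Algorithmica}, 64:267--278, 2012. arXiv:0911.2567.

\bibitem{DLMO}
A.~Deza, A.~Levin, S.~M.~Meesum and S.~Onn.
Optimization over degree sequences.
\emph{SIAM J. Discrete Math.}, 32:2067--2079, 2018. arXiv:1706.03951.

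\bibitem{DGRR}
C.~D\"urr, E.~Goles, I.~Rapaport and E.~R\'emila.
Tiling with bars under tomographic constraints.
\emph{Theoret. Comput. Sci.}, 290:1317--1329, 2003.

\bibitem{DGM}
C.~D\"urr, F.~Gu\'{\i}\~nez and M.~Matamala.
Reconstructing 3-colored grids from horizontal and vertical projections is
NP-hard: a solution to the 2-atom problem in discrete tomography.
\emph{SIAM J. Discrete Math.}, 26:330--352, 2012. arXiv:0904.3169.

\bibitem{GGP99}
R.~J.~Gardner, P.~Gritzmann and D.~Prangenberg.
On the computational complexity of reconstructing lattice sets from their
X-rays. \emph{Discrete Math.}, 202:45--71, 1999.

\bibitem{SH}
MIT Hardness Group, J.~Brunner, E.~D.~Demaine, F.~Frei, T.~Gomez, M.~Hecher,
J.~Li and J.~Lynch.
ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Pic}
C.~Picouleau.
Reconstruction of domino tiling from its two orthogonal projections.
\emph{Theoret. Comput. Sci.}, 255:437--447, 2001.

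\bibitem{Ryser}
H.~J.~Ryser.
Combinatorial properties of matrices of zeros and ones.
\emph{Canad. J. Math.}, 9:371--377, 1957.

\bibitem{Schaefer}
T.~J.~Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. 10th ACM Symposium on Theory of Computing}, pages 216--226,
1978.

\bibitem{Valiant}
L.~G.~Valiant.
The complexity of computing the permanent.
\emph{Theoret. Comput. Sci.}, 8:189--201, 1979.

\end{thebibliography}

\end{document}
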